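\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\I{\mathbb{I}}
\def\Coal{\mathcal{C}}
\def\Fam{\mathcal{E}}
\def\x{\mathbf{x}}
\def\dd{\mathrm{d}}

\title{A short proof that the joint sample frequency spectrum\\ can be computed efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demographic inference from allele counts depends on evaluating the expected sample frequency spectrum (SFS). The main result of Kamm, Terhorst and Song (2015) is that, for arbitrary population size histories, all truncated spectra up to sample size $n$ can be found in $O(n^2)$ operations, and $L$ entries of the joint SFS on a tree of $V$ subpopulations in $O(n^2V+n\log(n)VL)$ operations. Their argument draws on the Polanski--Kimmel formula, an embedding of the coalescent in a Moran model, and numerical methods for sparse matrix exponentials. In this paper, we give a proof that needs none of these. It attaches one polynomial to each subpopulation, and solves for the effect of drift by differentiating a power of $\sin u$ twice. Beyond the basic properties of the coalescent, the only outside tool is the fast Fourier transform. The proof also removes the term $n^2V$ from the bound for trees.
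\end{abstract}

\section{Introduction}

The joint sample frequency spectrum (SFS) counts mutations according to how many copies of them are seen in each of several populations. To fit a demographic model to such counts, one has to compute their expectations. This can be done by solving a diffusion equation with one dimension per population \cite{gutenkunst}, or by integrating over coalescent genealogies. The second route, taken by Chen \cite{chen}, can handle many populations, but its cost grows quickly with the sample size $n$.

Kamm, Terhorst and Song \cite{kts} lowered this cost. They compute the \emph{truncated SFS} of a subpopulation, for all sample sizes up to $n$, in $O(n^2)$ operations instead of $O(n^5)$. For a history with $V$ subpopulations, $L$ entries of the joint SFS then cost $O(n^2V+WL)$, where $W$ is the cost of one pass of Chen's dynamic program. For a tree they obtain $O(n^2V+n\log(n)VL)$. These bounds, for arbitrary population size histories, are their main result.

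Three substantial results are imported into that proof. The first is the formula of Polanski and Kimmel \cite{pk} for the untruncated SFS, with its recursion, which rests on the distribution of coalescent block sizes and on hypergeometric summation. The second is the embedding of the coalescent in a Moran model. The later extension to admixture \cite{ktds} builds on both. The third is the numerical theory of sparse matrix exponentials, such as \cite{almohy}, which is invoked to apply the Moran transition matrix in $O(n)$ operations. This last step is delicate, because those methods are approximate and their cost depends on the tolerance and on the norm of the rate matrix, which is of order $n^2$.

In this paper, we replace all three by elementary arguments. In Section~\ref{sec:trunc}, we color ancestral lineages independently with probability $z$, so that the probability of a pattern in the sample is a polynomial in $z$. Its linear coefficient counts the lineages on which a mutation would produce the pattern. Replacing $z^j$ by a multiple of $\sin^{2j-1}u$ turns the evolution of this polynomial into the heat equation. This one substitution gives both the truncated SFS and an exact $O(n\log n)$ transition step. In Section~\ref{sec:joint}, we multiply the polynomials along a population tree and obtain the bound $O(n\log(n)VL)$, with no table to precompute. Section~\ref{sec:compare}, which the main proof does not use, recovers the particular recursions implemented in \cite{kts}. The proofs are in Section~\ref{sec:proofs}.

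Several of our ingredients have earlier sources. The coloring is the classical moment duality between the coalescent and the Wright--Fisher diffusion (see \cite{tavare}), and differentiating at $z=0$ corresponds to introducing mutations at vanishing frequency \cite{evans}. The recursion on the tree is Felsenstein's pruning \cite{felsenstein}, and Bryant et al.\ \cite{bryant} used fast convolution at the splits. The closest form of it is that of Stoltz et al.\ \cite{stoltz}, who multiply likelihood functions of the allele frequency and solve the backward diffusion approximately, under recurrent mutation. Polynomial eigenfunction expansions go back to Kimura \cite{kimura}; see \cite{mikula} for their use under changing population size. Griffiths \cite{griffiths} expressed lineage distributions through $e^{iX_t}$ for a Brownian motion $X_t$, and Lemma~\ref{lem:sine} can be seen as an operator form of that connection. Lemma~\ref{lem:fast} is an instance of known techniques for fast changes of polynomial basis \cite{aho,bss}, and we prove it in full. Our contribution is the short route through these ideas to the result of \cite{kts}.

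\section{The truncated sample frequency spectrum}\label{sec:trunc}

\subsection{Background}

Let $\Coal_t$ be Kingman's coalescent \cite{kingman} on $\nu\le n$ leaves, in which any two blocks (lineages) merge at rate $\alpha(t)$. Put $R(t)=\int_0^t\alpha(s)\,\dd s$, assumed finite for finite $t$. We use two properties. The number of blocks $A_t$ drops from $j$ to $j-1$ at rate $\binom j2\alpha(t)$, and the restriction of $\Coal_t$ to any $j$ leaves is a coalescent on $j$ leaves.

Mutations fall on each lineage at rate $1$. The truncated SFS $f^\tau_\nu(k)$ is the expected number of mutations in $[0,\tau)$ that are inherited by exactly $k$ leaves. As in \cite{kts}, the size history is supplied through the numbers
\begin{equation}\label{eq:inputs}
c_m=\int_0^\tau e^{-\binom m2R(t)}\,\dd t,\qquad d_m=e^{-\binom m2R(\tau)},\qquad 1\le m\le n,
\end{equation}
and cost means the number of arithmetic operations. We use the fact that two complex polynomials of degree at most $n$ can be multiplied in $O(n\log n)$ operations by the fast Fourier transform \cite{fft}.

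\subsection{Coloring the lineages}

On polynomials $h(z)$ of degree at most $n$, define the linear maps
\[
Gh=\tfrac12z(1-z)h'',\qquad P_t=e^{R(t)G},\qquad \Lambda h=\int_0^\tau (P_th)'(0)\,\dd t .
\]
Color each block of $\Coal_t$ independently with probability $z$, and let $S_t$ be the union of the colored blocks.

\begin{lemma}\label{lem:color}
Let $\Fam$ be a family of subsets of $\{1,\dots,\nu\}$, and let $h(z)=\P(S_0\in\Fam)$. Then $\P(S_t\in\Fam)=P_th(z)$. If $\emptyset\notin\Fam$, then $\Lambda h$ is the expected number of mutations in $[0,\tau)$ whose set of descendant leaves belongs to $\Fam$.
\end{lemma}

The proof is in Section~\ref{proof:color}. Taking $\Fam$ to consist of all sets of size $k\ge1$ gives
\begin{equation}\label{eq:sfs}
f_\nu^\tau(k)=\Lambda B_{\nu,k},\qquad\text{where } B_{\nu,k}(z)=\binom\nu k z^k(1-z)^{\nu-k}.
\end{equation}

\subsection{A sine transform for computing the truncated SFS}

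Let $a_j=4^{j-1}/\binom{2j-1}{j}$, so that $a_1=1$ and $(2j-1)a_j=2j\,a_{j-1}$ for $j\ge2$. For $h=\sum_{j=0}^nh_jz^j$, define $\Phi h$ and the numbers $b_m(h)$ by
\begin{equation}\label{eq:phi}
\Phi h(u)=\sum_{j=1}^n a_jh_j\sin^{2j-1}u=\sum_{m=1}^n b_m(h)\sin\big((2m-1)u\big).
\end{equation}
The second expansion comes from the binomial theorem applied to $\sin u=(e^{iu}-e^{-iu})/2i$. Explicitly,
\begin{equation}\label{eq:b}
b_m(z^j)=(-1)^{m-1}\frac{a_j}{4^{j-1}}\binom{2j-1}{j-m}
=\frac{(-1)^{m-1}\,j!\,(j-1)!}{(j-m)!\,(j+m-1)!}\qquad(1\le m\le j),
\end{equation}
and $b_m(z^j)=0$ for $m>j$. The next two lemmas say that the coordinates $b_m$ diagonalize $P_t$ and are cheap to compute.

\begin{lemma}\label{lem:sine}
The map $P_t$ preserves $h(0)$ and multiplies $b_m(h)$ by $e^{-\binom m2R(t)}$. Moreover,
\begin{equation}\label{eq:lambda}
\Lambda h=\sum_{m=1}^n(2m-1)\,c_m\,b_m(h).
\end{equation}
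\end{lemma}

\begin{lemma}\label{lem:fast}
Each of the vectors $(h_1,\dots,h_n)$ and $(b_1(h),\dots,b_n(h))$ can be computed from the other in $O(n\log n)$ operations.
\end{lemma}

We prove them in Sections~\ref{proof:sine} and~\ref{proof:fast}.

In the oldest population of a history, $\tau=\infty$. There we assume that the mean pairwise coalescence time $c_2$ is finite, and we count only polymorphic mutations, so that $h(0)=h(1)=0$. Since $b_1(h)=h(1)-h(0)$ by \eqref{eq:b}, the term $m=1$ is then absent from \eqref{eq:lambda}. When $\tau=\infty$ we may therefore set $c_1=0$ and let \eqref{eq:lambda} define $\Lambda$ on all polynomials.

\begin{theorem}\label{thm:trunc}
For any population size history, the values $f_\nu^\tau(k)$, $1\le k\le\nu\le n$ (with $k<\nu$ if $\tau=\infty$), can all be computed from $c_1,\dots,c_n$ in $O(n^2)$ operations.
\end{theorem}

The proof, in Section~\ref{proof:trunc}, uses only Lemmas~\ref{lem:color} and~\ref{lem:sine}.

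\section{The joint SFS for multiple populations}\label{sec:joint}

Consider a history made of $V$ subpopulations $v$, each with its own duration $\tau_v$ and coalescence rate $\alpha_v(t)$. We sample $n_i$ alleles from the $i$th present-day population, and $n=\sum_in_i$. The joint SFS $f(\x)$ is the expected number of mutations carried by exactly $x_i$ alleles of the $i$th sample, for every $i$. We take $\x$ to be polymorphic, that is, $0<\sum_ix_i<n$.

\subsection{General demographies}

For histories that may include mergers and pulses of admixture, Chen's dynamic program \cite{chen} first tabulates the truncated SFS of every subpopulation, and then evaluates $f(\x)$ as a weighted sum of the tabulated values. As in \cite{kts}, let $W$ be the cost of the second stage for one $\x$. Applying Theorem~\ref{thm:trunc} to each subpopulation shows that $L$ entries cost $O(n^2V+WL)$.

\subsection{A polynomial dynamic program for trees}

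Suppose now that the subpopulations form a rooted binary tree. Write $P^v$ and $\Lambda^v$ for the maps $P_{\tau_v}$ and $\Lambda$ of subpopulation $v$. Given $\x$, define one polynomial for each vertex by
\begin{equation}\label{eq:prune}
h^v=\begin{cases}
B_{n_i,x_i}, & \text{if $v$ is the $i$th leaf},\\[2pt]
(P^{v_1}h^{v_1})\,(P^{v_2}h^{v_2}), & \text{if $v$ has children $v_1,v_2$}.
\end{cases}
\end{equation}
Its degree is at most the number $n_v$ of alleles sampled at or below $v$. Say that $v$ \emph{covers} $\x$ if every leaf $i$ with $x_i>0$ lies at or below $v$.

\begin{theorem}\label{thm:joint}
For a binary population tree with arbitrary size histories,
\begin{equation}\label{eq:joint}
f(\x)=\sum_{v\text{ covers }\x}\Lambda^vh^v .
\end{equation}
Given the numbers \eqref{eq:inputs} for each subpopulation, any $L$ entries of the joint SFS can be computed exactly in $O(n\log(n)VL)$ operations.
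\end{theorem}

We prove this in Section~\ref{proof:joint}.

For example, take two populations with $(n_1,n_2)=(2,1)$ and $\x=(1,1)$. Only the root covers $\x$. Its polynomial is $2d\,z^2(1-z)$, where $d$ is the value of $d_2$ in the first population. By \eqref{eq:b}, $z^2-z^3$ has $(b_1,b_2,b_3)=(0,\frac16,-\frac1{10})$. Hence $f(1,1)=d\,(c_2-c_3)$, with $c_2$ and $c_3$ taken in the root.

\section{Comparison with the Moran-based algorithm}\label{sec:compare}

Besides the complexity bounds, \cite{kts} reports that its formulas behave well in floating point. That finding is experimental, and no rounding error bound is proved there or here. The shortest proofs of our two theorems pass through monomial coefficients, which are a poor choice in fixed precision. However, \eqref{eq:sfs} and \eqref{eq:joint} do not depend on a basis. In the basis $B_{n,k}$ they become the formulas used in \cite{kts}, so our argument also proves the correctness of that algorithm.

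\begin{proposition}\label{prop:kts}
\begin{enumerate}
\item[(i)] For $\tau<\infty$ we have $\sum_{k=1}^n\frac kn f_n^\tau(k)=\tau$. For any $\tau$,
\[
f_\nu^\tau(k)=\frac{\nu-k+1}{\nu+1}f_{\nu+1}^\tau(k)+\frac{k+1}{\nu+1}f_{\nu+1}^\tau(k+1).
\]
\item[(ii)] For $0<k<n$ we have $f_n^\tau(k)=\sum_{m=2}^nw_mc_m$, where $w_1=0$, $w_2=6/(n+1)$, and
\[
(n-2k)\,w_m=\frac{m(n-m+1)}{2m-3}\,w_{m-1}+\frac{(m-1)(n+m)}{2m+1}\,w_{m+1}\qquad(2\le m<n).
\]
\item[(iii)] Write $h^v=\sum_k\ell(k)B_{n_v,k}$. In these coordinates $P^v$ is the transition matrix of the Moran model with $n_v$ individuals, the product in \eqref{eq:prune} is convolution with hypergeometric weights, and the term of $v$ in \eqref{eq:joint} is $\sum_{k\ge1}\ell(k)f_{n_v}^{\tau_v}(k)$.
\end{enumerate}
\end{proposition}

Parts (i) and (ii) are Lemmas 1--3 of \cite{kts} together with the recursion of \cite{pk}, and part (iii) is the dynamic program of \cite[Section 3.2]{kts}. The proof is in Section~\ref{proof:kts}. We do not treat the alternative formula for constant population size in \cite[Section 2.4]{kts}, on which the main result does not depend.

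\section{Proofs}\label{sec:proofs}

Sections~\ref{proof:color}--\ref{proof:joint} prove the main result. Section~\ref{proof:kts} serves only the comparison above.

\subsection{Proof of Lemma~\ref{lem:color}}\label{proof:color}

We have $Gz^j=\binom j2(z^{j-1}-z^j)$. Thus the matrix of $G$ on monomials is the rate matrix of the block count run on the clock $R(t)$, and $P_tz^j=\E[z^{A_t}\mid A_0=j]$. A set $K$ of leaves lies in $S_t$ exactly when all its ancestors at time $t$ are colored. Restricting the coalescent to $K$ therefore gives
\[
\P(K\subseteq S_0)=z^{|K|},\qquad \P(K\subseteq S_t)=P_tz^{|K|}.
\]
By inclusion--exclusion, the function $S\mapsto\I_{S\in\Fam}$ is a linear combination of the functions $S\mapsto\I_{K\subseteq S}$. The first claim follows by linearity.

Given $\Coal_t$, each choice of $r$ colored blocks has probability $z^r(1-z)^{A_t-r}$. If $\emptyset\notin\Fam$, only choices with $r=1$ contribute to the coefficient of $z$ in $\P(S_t\in\Fam\mid\Coal_t)$, and each contributes $1$. So $(P_th)'(0)$ is the expected number of blocks of $\Coal_t$ that belong to $\Fam$. Each block mutates at rate $1$, and integrating over $t$ gives the second claim. \qed

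\subsection{Proof of Lemma~\ref{lem:sine}}\label{proof:sine}

Since $Gh$ always vanishes at $0$, the map $P_t$ preserves $h(0)$. Let $H=\frac18\big(\frac{\dd^2}{\dd u^2}+1\big)$. Differentiating twice gives
\[
H\sin^{2j-1}u=\binom j2\Big(\frac{2j-1}{2j}\sin^{2j-3}u-\sin^{2j-1}u\Big).
\]
Multiplied by $a_j$, this reads $H\Phi z^j=\Phi Gz^j$, and both sides vanish for $j=0,1$. So $H\Phi=\Phi G$. But $H$ multiplies $\sin((2m-1)u)$ by $\frac18(1-(2m-1)^2)=-\binom m2$. Hence $b_m(Gh)=-\binom m2b_m(h)$, and so $b_m(P_th)=e^{-\binom m2R(t)}b_m(h)$.

Differentiating \eqref{eq:phi} at $u=0$ gives $h'(0)=\sum_m(2m-1)b_m(h)$. Apply this to $P_th$ and integrate over $t$ to get \eqref{eq:lambda}. \qed

\subsection{Proof of Lemma~\ref{lem:fast}}\label{proof:fast}

An invertible linear change of variables in a homogeneous polynomial $\sum_jp_jX^jY^{N-j}$ costs $O(N\log N)$ operations. Indeed, by Gaussian elimination it is composed of a bounded number of scalings, swaps and shears $X\mapsto X+Y$. The first two cost $O(N)$. A shear is one convolution \cite{aho}, because the new coefficients satisfy $k!\,\tilde p_k=\sum_{j\ge k}j!\,p_j/(j-k)!$.

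Now let $F_0(X,Y)=\sum_{j=1}^na_jh_jX^{j-1}Y^{n-j}$, and form
\[
F_1=F_0(X,X+Y),\qquad F_2=X\,F_1(X^2,Y^2),\qquad F_3=F_2\Big(\frac{X-Y}{2i},\frac{X+Y}2\Big).
\]
Then $F_3(e^{iu},e^{-iu})=F_2(\sin u,\cos u)=\sin u\cdot F_0(\sin^2u,1)=\Phi h(u)$. As $F_3$ is homogeneous of degree $2n-1$, this means that
\[
F_3=\frac1{2i}\sum_{m=1}^nb_m(h)\big(X^{n+m-1}Y^{n-m}-X^{n-m}Y^{n+m-1}\big).
\]
The first and third steps are invertible linear changes of variables, and the second only relabels coefficients. So we can pass from $F_0$ to $F_3$, or back, in $O(n\log n)$ operations. \qed

\subsection{Proof of Theorem~\ref{thm:trunc}}\label{proof:trunc}

Let $\lambda_{k,l}=\Lambda\big(z^k(1-z)^l\big)$ for $k\ge1$ and $k+l\le n$, so that $f_\nu^\tau(k)=\binom\nu k\lambda_{k,\nu-k}$ by \eqref{eq:sfs}. Each $\lambda_{k,0}$ costs $O(n)$ operations by \eqref{eq:b} and \eqref{eq:lambda}. Each remaining value costs one subtraction, since $\lambda_{k,l+1}=\lambda_{k,l}-\lambda_{k+1,l}$. \qed

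\subsection{Proof of Theorem~\ref{thm:joint}}\label{proof:joint}

Let $\x_v$ be the restriction of $\x$ to the leaves at or below $v$. Color the lineages at the bottom (the recent end) of $v$ independently with probability $z$, and let $g^v(z)$ be the probability that their colored descendants in the sample have counts $\x_v$.

Condition on the genealogy below $v$. This fixes the lineages that enter $v$, and the family $\Fam$ of those sets of them whose descendants have counts $\x_v$. Apply Lemma~\ref{lem:color} to the coalescent inside $v$, and average over the conditioning. By linearity we obtain two facts:
\begin{enumerate}
\item[(a)] If the coloring is done at the top of $v$ instead, the probability of $\x_v$ is $P^vg^v$.
\item[(b)] If $\x_v\ne\mathbf 0$, the expected number of mutations in $v$ with counts $\x_v$ is $\Lambda^vg^v$.
\end{enumerate}
At the $i$th leaf, $g^v=B_{n_i,x_i}$. At any other vertex, the lineages at the bottom are those at the tops of its two children, whose genealogies and colors are independent. By (a), the $g^v$ therefore satisfy \eqref{eq:prune}, and so $g^v=h^v$. A mutation in $v$ has counts $\x$ exactly when $v$ covers $\x$ and its counts below $v$ are $\x_v$. Thus (b) gives \eqref{eq:joint}. At the root, $h^v(0)=h^v(1)=0$ because $\x$ is polymorphic, as our convention for $\tau=\infty$ requires.

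To evaluate \eqref{eq:joint}, work upward from the leaves. At each vertex, obtain $h^v$ by the binomial theorem or by one polynomial multiplication, and find the $b_m(h^v)$ by Lemma~\ref{lem:fast}. Then \eqref{eq:lambda} gives $\Lambda^vh^v$. Unless $v$ is the root, multiply each $b_m$ by $d_m$, transform back, and restore the constant term. By Lemma~\ref{lem:sine}, the result is $P^vh^v$. This takes $O(n\log n)$ operations for each vertex and each entry. \qed

\subsection{Proof of Proposition~\ref{prop:kts}}\label{proof:kts}

(i) Apply $\Lambda$ to the identities
\[
z=\sum_{k=1}^n\frac knB_{n,k},\qquad B_{\nu,k}=\frac{\nu-k+1}{\nu+1}B_{\nu+1,k}+\frac{k+1}{\nu+1}B_{\nu+1,k+1},
\]
noting that $P_tz=z$.

(ii) Put $w_m=(2m-1)b_m(B_{n,k})$, so that the expansion is \eqref{eq:lambda}. When $h(0)=0$, \eqref{eq:b} gives $b_1(h)=h(1)$ and $b_2(h)=2\int_0^1h\,\dd z-h(1)$, which yield $w_1$ and $w_2$. The operator $Th=n(1-2z)h-2z(1-z)h'$ satisfies $TB_{n,k}=(n-2k)B_{n,k}$. So the recursion follows once we check
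\begin{equation}\label{eq:three}
(2m-1)\,b_m(Th)=m(n-m+1)\,b_{m-1}(h)+(m-1)(n+m)\,b_{m+1}(h)
\end{equation}
for $h=z^j$, $1\le j\le n$. Here $Tz^j=(n-2j)z^j-2(n-j)z^{j+1}$. If $j<m-1$, both sides vanish. Otherwise let $p=j-m+1$, $q=j+m$ and $\rho=(-1)^{m-1}j!\,(j-1)!/(p!\,q!)$. By \eqref{eq:b},
\[
\big(b_m(z^j),\ b_m(z^{j+1}),\ b_{m-1}(z^j),\ b_{m+1}(z^j)\big)=\rho\,\big(pq,\ j(j+1),\ -q(q-1),\ -p(p-1)\big),
\]
and both sides of \eqref{eq:three} equal $-\rho\,(2m-1)\,[\,nj(j+1)+(n-2j)m(m-1)\,]$.

(iii) Differentiating $h=\sum_k\ell(k)B_{N,k}$ twice gives
\[
Gh=\sum_{k=1}^{N-1}\frac{k(N-k)}2\big(\ell(k+1)-2\ell(k)+\ell(k-1)\big)B_{N,k},
\]
so $G$ acts on $\ell$ as the Moran rate matrix. The claim about products is the identity
\[
B_{N_1,k_1}B_{N_2,k_2}=\frac{\binom{N_1}{k_1}\binom{N_2}{k_2}}{\binom{N_1+N_2}{k_1+k_2}}\,B_{N_1+N_2,\,k_1+k_2}.
\]
The last claim follows from \eqref{eq:sfs}, since $\ell(0)=h^v(0)=0$ when $v$ covers $\x$. At the root the term $k=n$ is omitted, since $\ell(n)=h^v(1)=0$. \qed

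\end{document}
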